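\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lob}{\operatorname{Lob}}
\newcommand{\vtet}{v_{\rm tet}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introdensity}{Theorem \ref{thm:density}}
\newtheorem*{introhyp}{Theorem \ref{thm:hyp}}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Volume Density of Fully Augmented Links]{A Short Proof of the Volume Density Conjecture for Fully Augmented Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwon proved that when hyperbolic fully augmented links in $S^3$ F\o lner converge to a biperiodic fully augmented link, their volume densities converge to its volume density. We give a short proof of this theorem. In place of the rigidity theory of infinite disk patterns we use a maximum principle and an area count. The same argument constructs the hyperbolic structure on the limit, and it also reproves Kwon's decomposition of fully augmented link complements in the thickened torus into right-angled torihedra.
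\end{abstract}

\maketitle

\section{Introduction}

This paper is about volumes of \emph{fully augmented links}. To make such a link from a link diagram, put an unknotted \emph{crossing circle} around each twist region, and delete crossings from the region in pairs until at most one is left. A remaining crossing is a \emph{half-twist}. The geometry of these links in $S^3$ was developed by Adams \cite{Adams}, Agol and D.~Thurston \cite[Appendix]{Lackenby}, and Purcell \cite{Purcell}. If $K$ is hyperbolic and has $a(K)$ crossing circles, its \emph{volume density} is $\vol(K)/a(K)$, where $\vol(K)$ is the volume of its complement.

Let $I=(-1,1)$. A link $\cL$ in $\R^2\times I$ is \emph{biperiodic} if its diagram is invariant under a lattice $\Lambda$ of translations of $\R^2$. Its quotient $L=\cL/\Lambda$ lies in the thickened torus $T^2\times I$. Champanerkar, Kofman and Purcell \cite{CKP1,CKP2} considered alternating links in $S^3$ whose diagrams approach a biperiodic one in the sense of F\o lner. Their Volume Density Conjecture predicts that the volume per crossing then tends to that of $L$, and they proved it for the square weave and the triaxial link. Kwon \cite{Kwon} proved the counterpart of the conjecture for all biperiodic fully augmented links. The set of volume densities, and its analogue for right-angled polyhedra, have since been studied in \cite{KT} and \cite{EV}.

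Our purpose is to give a simple proof of Kwon's theorem. Section \ref{sec:hyp} shows that the circle patterns associated with $\cL$ must be periodic. As a by-product we recover the hyperbolicity theorem of \cite{Kwon}.

\begin{introhyp}
Let $L$ be a link in $T^2\times I$ obtained by fully augmenting a cellular, weakly prime, twist-reduced diagram. Then $L$ is hyperbolic, and its complement is the union of two isometric right-angled ideal torihedra with totally geodesic faces.
\end{introhyp}

Section \ref{sec:density} recalls geometric F\o lner convergence and proves the main theorem by a count of edges. The proof does not use Theorem \ref{thm:hyp}. Half-twists are allowed throughout.

\begin{introdensity}
Let $\cL$ be a biperiodic fully augmented link with quotient $L$, and let $K_n$ be hyperbolic fully augmented links in $S^3$ that F\o lner converge geometrically to $\cL$. Then $L$ is hyperbolic and
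\[
\lim_{n\to\infty}\frac{\vol(K_n)}{a(K_n)}=\frac{\vol((T^2\times I)-L)}{a(L)}.
\]
\end{introdensity}

\begin{remark}
The proof in \cite{Kwon} obtains the geometry of $L$ from theorems of Bobenko and Springborn \cite{BS} and of Howie and Purcell \cite{HP}. Following \cite{CKP1}, it compares this geometry with that of $K_n$ by a lemma of Atkinson \cite{Atkinson}, which rests on the rigidity theory of infinite disk patterns \cite{RS,Schramm,He}. The errors are then summed layer by layer, with a growth theorem of Babai \cite{Babai}. We use none of these results. Proposition \ref{prop:periodic} gives both the geometry of $L$ and the comparison. Besides basic hyperbolic geometry, the proof of Theorem \ref{thm:density} needs only the polyhedral decomposition in $S^3$ and the elementary Ring Lemma.

Several of the ideas come from earlier work. We keep from \cite{Atkinson,CKP1,Kwon} the plan of coning faces to infinity and comparing the cones. The passage from rigidity to approximate rigidity by compactness is that of Rodin and Sullivan \cite{RS}. The strategy for Proposition \ref{prop:periodic} is to compare a configuration with its own translate and show that exponential growth forces an overlap. It is due to Wu, Gu and Sun \cite{WGS}, who used it for piecewise linear conformal changes of the hexagonal triangulation; Hua and Zhou \cite{HZ} have a related argument for hexagonal circle packings. What we add is a short form of this strategy that works for any biperiodic bow-tie graph, and the resulting proofs of the two theorems.
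\end{remark}

\section{Circle Patterns and Hyperbolicity in the Thickened Torus}\label{sec:hyp}

\subsection{Bow-tie graphs}\label{sec:bowtie}

A graph on $T^2$ is \emph{cellular} if its complementary regions are disks. An \emph{ideal torihedron} \cite{CKP2} is $T^2\times[0,1)$ with a cellular graph on $T^2\times\{0\}$ whose vertices have been deleted. As in \cite{Kwon}, the link $L$ comes from a cellular diagram.

We recall the cutting procedure of \cite[Appendix]{Lackenby} and \cite{Kwon}, since it defines the graphs that appear in the main theorem. Suppose first that there are no half-twists. Each crossing circle bounds a twice-punctured disk, which meets the projection surface in three arcs. Cut the link complement along the projection surface and along these disks. This leaves two ideal torihedra, which are mirror images. In each of them a crossing circle contributes two copies of a half-disk. These are ideal triangles, called \emph{shaded} faces. The \emph{white} faces come from the projection surface. The ideal vertices come from the crossing circles and from the strands that run between the disks.

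The common graph of the torihedra is the \emph{bow-tie graph} $\Gamma_L$. It is $4$-valent and checkerboard colored. It has $2a(L)$ shaded triangles, hence $6a(L)$ edges and $3a(L)$ vertices. To recover the complement, glue each white face to its mirror image and glue the shaded triangles in pairs. The edges are identified in groups of four, one group for each arc. A half-twist changes only the pairing of the shaded triangles.

The same procedure applies in $S^3$. We use the following fact \cite[Appendix]{Lackenby}, \cite[Proposition 2.2]{Purcell}: \emph{the complement of a hyperbolic fully augmented link $K\subset S^3$ is the union of two isometric right-angled ideal polyhedra with graph $\Gamma_K$.}

From now on $\Gamma=\Gamma_{\cL}$ is the lift of $\Gamma_L$ to $\R^2$. We write $f\sim g$ when two faces share an edge. A sum over $g\sim f$ has one term for each side of $f$.

\subsection{Circle patterns}

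Let $P$ be a right-angled ideal polyhedron in the upper half-space model of $\HH^3$, with a vertex at $\infty$. Four faces are vertical. Any other face $f$ lies on the hemisphere over a disk $D_f\subset\C$, with center $z_f$ and radius $r_f$. Faces that do not share an edge have disks with disjoint interiors (see \cite[\S4]{Atkinson}), and these disks are tangent if the faces share a vertex. If $f\sim g$, the two circles are orthogonal. So the edge between $f$ and $g$ cuts off an arc of $\partial D_f$ of angle $2\alpha_{fg}$, where
\[
\alpha_{fg}=\arctan(r_g/r_f).
\]
If $g$ is vertical we take $\alpha_{fg}=\pi/2$. The arcs fill $\partial D_f$, so $\sum_{g\sim f}\alpha_{fg}=\pi$.

The cone from $\infty$ over $f$ has dihedral angles $\alpha_{fg}$ along its base. By Milnor's formula \cite[Chapter 7]{Thurston} its volume is $\sum_{g\sim f}\Lob(\alpha_{fg})$, where $\Lob(\theta)=-\int_0^\theta\log|2\sin t|\,dt$. Give the edge $e$ between $f$ and $g$ the \emph{weight}
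\[
w(e)=\Lob(\alpha_{fg})+\Lob(\alpha_{gf}),
\]
and put $w(e)=0$ if $e$ lies on a vertical face. The cones fill $P$ and $\Lob(\pi/2)=0$, so
\begin{equation}\label{eq:vol}
\vol(P)=\sum_e w(e),\qquad |w(e)|\le 2\max|\Lob|.
\end{equation}

We need the Ring Lemma \cite{RS}: \emph{for each $d$ there is $C_0\ge1$ such that, if at most $d$ disks with disjoint interiors form a closed chain of successively tangent disks surrounding a disk of radius $r$, and all are externally tangent to it, then each has radius at least $r/C_0$.} Take $d$ to be the largest number of sides of a face of $\Gamma$, and put $C=\sqrt3\,C_0$.

\begin{define}
A \emph{pattern} assigns to each face $f$ of $\Gamma$ a disk $D_f\subset\C$, with center $z_f$ and radius $r_f>0$, so that:
\begin{enumerate}
\item[(P1)] $|z_f-z_g|^2=r_f^2+r_g^2$ when $f\sim g$;
\item[(P2)] $\sum_{g\sim f}\arctan(r_g/r_f)=\pi$ for every $f$;
\item[(P3)] distinct white faces have disks with disjoint interiors;
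\item[(P4)] $r_g\le Cr_f$ when $f\sim g$.
\end{enumerate}
The angles $\alpha_{fg}$ and weights $w(e)$ of a pattern are given by the formulas above.
\end{define}

Fix a set $E$ of $6a(L)$ edges of $\Gamma$, one from each $\Lambda$-orbit. Let $B_R$ be the union of the closed faces that have a vertex within graph distance $R$ of $E$.

\begin{define}
An \emph{$R$-model} is a right-angled ideal polyhedron $P$ with a vertex at $\infty$, together with an identification of $B_R$ with a subcomplex of $\partial P$ that does not contain $\infty$.
\end{define}

An $R$-model assigns disks to the faces of $B_R$. Fix a face $f_0$ containing an edge of $E$. We \emph{normalize} a pattern or a model by a similarity that makes $D_{f_0}$ the unit disk. This does not change the weights. Convergence of patterns or models will mean convergence of each center and each radius.

\begin{lemma}\label{lem:compact}
The normalized patterns form a compact set. Every sequence of normalized $R_k$-models with $R_k\to\infty$ has a subsequence that converges to a pattern.
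\end{lemma}

\begin{proof}
Each instance of (P1)--(P3) holds in every $R$-model once $R$ is large. We check that the same is true of (P4). Since shaded faces are triangles, the white disks tangent to a given white disk form a closed chain around it. By the Ring Lemma, tangent white disks have radii within a factor $C_0$ of each other. A shaded circle passes through the points of tangency of three white circles, with radii $x,y,t$ say. It is therefore the incircle of the triangle of their centers, and its radius $r$ satisfies
\[
r^{-2}=(xy)^{-1}+(yt)^{-1}+(tx)^{-1}.
\]
So $\sqrt3\,r$ lies between the smallest and the largest of $x,y,t$, and (P4) follows.

If $g$ is reached from $f$ by crossing at most $m$ edges, then (P1) and (P4) give
\begin{equation}\label{eq:bounds}
C^{-m}\le r_g/r_f\le C^m,\qquad |z_f-z_g|\le 2mC^m r_f.
\end{equation}
Taking $f=f_0$ confines each $(z_g,\log r_g)$ to a compact set. Conditions (P1)--(P4) are closed, so a diagonal argument proves both claims.
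\end{proof}

\subsection{Periodicity}

The next lemma is the usual maximum principle for circle patterns.

\begin{lemma}\label{lem:max}
Suppose that $r$ and $r'$ are positive functions on the faces of $\Gamma$ that satisfy {\rm(P2)}. If $r'/r$ attains its supremum, then it is constant.
\end{lemma}

\begin{proof}
If the supremum is attained at $f$, then $r'_g/r'_f\le r_g/r_f$ for all $g\sim f$. Both sums in (P2) equal $\pi$, so all these inequalities are equalities. Thus the supremum is attained at every neighbor of $f$, and hence everywhere.
\end{proof}

\begin{prop}\label{prop:periodic}
The radii of every pattern are $\Lambda$-invariant, and any two patterns have proportional radii.
\end{prop}

\begin{proof}
Fix a nonzero $\lambda\in\Lambda$. Let $c$ be the supremum of $r_{f+\lambda}/r_f$ over all patterns and all faces $f$. Shifting the indices of a pattern by an element of $\Lambda$ gives another pattern. So it is enough to take the supremum over normalized patterns and finitely many faces, and by Lemma \ref{lem:compact} it is attained. For a pattern that attains it, Lemma \ref{lem:max} with $r'_f=r_{f+\lambda}$ gives
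\[
r_{f+\lambda}=c\,r_f\qquad\text{for all }f.
\]

Suppose that $c>1$. By \eqref{eq:bounds} there is a constant $A$ with $|z_f-z_{f-\lambda}|\le Ar_f$ for all $f$. Summing a geometric series, we find that $z_{f-k\lambda}$ converges as $k\to\infty$ to a point $p_f$ with
\[
|z_f-p_f|\le \frac{Ac}{c-1}\,r_f.
\]
If $f\sim g$, then $|z_{f-k\lambda}-z_{g-k\lambda}|=c^{-k}|z_f-z_g|$ by (P1), so $p_f=p_g$. Hence $p_f$ does not depend on $f$, and all disks with $1\le r_f<c$ lie in one bounded region. But the white faces fall into infinitely many orbits under translation by $\lambda$, and each orbit contains a face with $1\le r_f<c$. By (P3), a bounded region now contains infinitely many disks of radius at least $1$ with disjoint interiors, which is impossible.

So $c\le1$. That is, $r_{f+\lambda}\le r_f$ for every pattern, every $f$ and every $\lambda$. Replacing $\lambda$ by $-\lambda$ gives equality. Finally, the ratio of the radii of two patterns now takes finitely many values, so it is constant by Lemma \ref{lem:max}.
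\end{proof}

\subsection{Hyperbolicity}

\begin{prop}\label{prop:structure}
Suppose that $R$-models exist for all $R$.
\begin{enumerate}
\item The link $L$ is hyperbolic, and its two torihedra are isometric and right-angled, with totally geodesic faces.
\item Let $V=\frac12\vol((T^2\times I)-L)$. For every $\epsilon>0$ there is an $R$ such that every $R$-model satisfies $\bigl|\sum_{e\in E}w(e)-V\bigr|<\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A pattern exists by Lemma \ref{lem:compact}, and its radii descend to $\Gamma_L$ by Proposition \ref{prop:periodic}. For each face $f$ of $\Gamma_L$, use (P2) to inscribe in a circle of radius $r_f$ a polygon whose sides subtend the angles $2\alpha_{fg}$. The side shared by $f$ and $g$ has length $2r_fr_g/(r_f^2+r_g^2)^{1/2}$ in both polygons, so the polygons can be glued to form a torus. Since $\alpha_{fg}+\alpha_{gf}=\pi/2$, the radii of the two circles meet at a right angle at each end of this side. The total angle at each vertex is therefore $2\pi$, and the torus is flat.

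Over each polygon take the part of upper half-space on or above its hemisphere. These cones glue to a hyperbolic ideal torihedron with totally geodesic faces and a complete cusp at $\infty$. Its dihedral angles are $\alpha_{fg}+\alpha_{gf}=\pi/2$, and its volume is $\sum_{e\in E}w(e)$.

Glue this torihedron to its mirror image as in Section \ref{sec:bowtie}, using the identity on white faces and isometries of ideal triangles on shaded faces. Horospheres about a vertex of $\Gamma_L$ cut out rectangles with two opposite shaded sides. Fix a small $\delta$, and at every vertex choose the rectangle whose shaded sides have length $\delta$. Every gluing map matches sides of these rectangles. So there is no shearing along the edges, where four right angles meet, and the rectangles close up into horospherical tori. The result is a complete hyperbolic structure of finite volume on $(T^2\times I)-L$.

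(2) By the construction just given, every pattern has $\sum_{e\in E}w(e)=V$. If (2) failed, there would be normalized $R_k$-models, with $R_k\to\infty$, whose sums differ from $V$ by at least $\epsilon$. A subsequence converges to a pattern by Lemma \ref{lem:compact}. The weights depend continuously on the radii, so this is a contradiction.
\end{proof}

This is all that Section \ref{sec:density} requires. To obtain the hyperbolicity theorem, we supply models from the circle packing theorem. Let $\mathcal D$ be the lift to $\R^2$ of a diagram on $T^2$. The diagram is \emph{weakly prime} if every disk whose boundary meets $\mathcal D$ transversely in two points contains no crossing. It is \emph{twist-reduced} if the following holds. Whenever a simple closed curve meets $\mathcal D$ transversely in four points, two next to one crossing and two next to another, it encloses a string of bigons, possibly empty, between these crossings.

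\begin{theorem}[Kwon]\label{thm:hyp}
Let $L$ be a link in $T^2\times I$ obtained by fully augmenting a cellular, weakly prime, twist-reduced diagram. Then $L$ is hyperbolic, and its complement is the union of two isometric right-angled ideal torihedra with totally geodesic faces.
\end{theorem}

\begin{proof}
Let $N$ be the plane graph with a vertex in each white face of $\Gamma$ and an edge through each vertex of $\Gamma$. Its faces are triangles, one for each shaded face, and its medial graph is $\Gamma$. Drawn on $\mathcal D$, an edge of $N$ either crosses one strand between twist regions or follows a crossing circle. In the second case we let it cross the two strands next to one crossing of the twist region.

A loop or a double edge in $N$ gives a simple closed curve, which must meet $\mathcal D$ in an even number of points. So it consists of two edges of the first kind, one edge of the second kind, or two edges of the second kind. In the first two cases we may arrange that the curve encloses a crossing, which contradicts weak primeness. In the third case the two crossings lie in the same twist region, because the diagram is twist-reduced. This is impossible, since a twist region has only one crossing circle. Hence $N$ is a simplicial triangulation of the plane.

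Given $R$, choose a finite union of triangles of $N$ that is connected across edges and contains $B_R$ in its interior. Its $1$-skeleton is $2$-connected, so its outer boundary is a simple cycle. Keep the disk inside this cycle and cone off the cycle to get a simplicial triangulation of $S^2$. By the Koebe--Andreev--Thurston theorem \cite[Chapter 13]{Thurston}, any such triangulation is the tangency graph of a circle packing. The packing, together with the circle through the three points of tangency of each triangle, defines a right-angled ideal polyhedron whose graph is the medial graph of the triangulation \cite{Purcell}. Sending a vertex outside $B_R$ to $\infty$ gives an $R$-model. Now apply Proposition \ref{prop:structure}(1).
\end{proof}

\section{Convergence of Volume Densities}\label{sec:density}

\subsection{F\o lner convergence}

For a graph $G$, let $|G|$ be its number of vertices. For $G\subset\Gamma$, let $\partial G$ be the set of vertices of $G$ that have a neighbor in $\Gamma$ outside $G$.

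\begin{define}[\cite{Kwon}]\label{def:folner}
Fully augmented links $K_n\subset S^3$ \emph{F\o lner converge geometrically} to $\cL$ if $\Gamma_{K_n}$ and $\Gamma$ have common finite subgraphs $G_n$ such that:
\begin{enumerate}
\item the $G_n$ increase and exhaust $\Gamma$;
\item $|\partial G_n|/|G_n|\to0$;
\item $G_n$ lies in an $n\times n$ block of fundamental domains of $\Lambda$;
\item $|G_n|/(3a(K_n))\to1$.
\end{enumerate}
\end{define}

As in \cite{Kwon}, it is understood that $G_n$ contains every edge of $\Gamma$ between its vertices, and that it is a common subgraph in the sense of plane graphs. So a face of $\Gamma$ whose vertices all lie in $G_n^\circ=G_n-\partial G_n$ is also a face of $\Gamma_{K_n}$. Nothing is assumed about how the shaded triangles are paired. We will use only conditions (2) and (4).

\subsection{The Volume Density Conjecture}

\begin{theorem}[Kwon]\label{thm:density}
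Let $\cL$ be a biperiodic fully augmented link with quotient $L$, and let $K_n$ be hyperbolic fully augmented links in $S^3$ that F\o lner converge geometrically to $\cL$. Then $L$ is hyperbolic and
\[
\lim_{n\to\infty}\frac{\vol(K_n)}{a(K_n)}=\frac{\vol((T^2\times I)-L)}{a(L)}.
\]
\end{theorem}

\begin{proof}
Let $P_n$ be one of the two right-angled polyhedra of $K_n$, placed with a vertex of $\partial G_n$ at $\infty$. Fix $R$, and let $\Lambda_n$ be the set of $\lambda\in\Lambda$ for which all vertices of $B_R+\lambda$ lie in $G_n^\circ$. For each $\lambda\in\Lambda_n$, identifying $B_R$ with $B_R+\lambda$ makes $P_n$ an $R$-model.

The sets $E+\lambda$ with $\lambda\in\Lambda_n$ are disjoint sets of edges of $P_n$. Let $b_n$ be the number of other edges of $P_n$. Such an edge either has an endpoint outside $G_n^\circ$, or lies in some $E+\lambda$ with $\lambda\notin\Lambda_n$ and has its endpoints in $G_n^\circ$. In the second case it is within distance $\operatorname{diam}(B_R)$ of $\partial G_n$ in $\Gamma$. Both graphs are $4$-valent, so there is a constant $M$, independent of $n$, with
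\[
b_n\le 4\bigl(3a(K_n)-|G_n|\bigr)+M|\partial G_n|=o(a(K_n)).
\]
Counting the edges of $P_n$ gives $6a(K_n)=6a(L)|\Lambda_n|+b_n$, and so
\begin{equation}\label{eq:count}
\frac{|\Lambda_n|}{a(K_n)}\longrightarrow\frac1{a(L)}.
\end{equation}

In particular $R$-models exist for every $R$, so Proposition \ref{prop:structure} applies and $L$ is hyperbolic. Given $\epsilon>0$, take $R$ as in part (2) of that proposition. The total weight of each set $E+\lambda$ with $\lambda\in\Lambda_n$ is then within $\epsilon$ of $V$. By \eqref{eq:vol},
\[
\bigl|\vol(P_n)-|\Lambda_n|\,V\bigr|\le\epsilon|\Lambda_n|+2b_n\max|\Lob|.
\]
Divide by $a(K_n)$, and use \eqref{eq:count} and $\vol(K_n)=2\vol(P_n)$. This gives
\[
\limsup_{n\to\infty}\left|\frac{\vol(K_n)}{a(K_n)}-\frac{2V}{a(L)}\right|\le\frac{2\epsilon}{a(L)}.
\]
Since $\epsilon$ is arbitrary and $2V=\vol((T^2\times I)-L)$, the theorem follows.
\end{proof}

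The weights also give the limit computed in \cite{Kwon} for the fully augmented square weave, whose white faces are hexagons. Let $\vtet=2\Lob(\pi/6)=3\Lob(\pi/3)$ be the volume of a regular ideal tetrahedron.

\begin{corollary}
In the setting of Theorem \ref{thm:density}, suppose that every white face of $\Gamma$ is a hexagon. Then $\vol(K_n)/a(K_n)\to10\vtet$.
\end{corollary}

\begin{proof}
Radii $\sqrt3$ on white faces and $1$ on shaded faces satisfy (P2). By Proposition \ref{prop:periodic} and Lemma \ref{lem:max}, every pattern has these radii up to scale. Each of the $6a(L)$ edges of $E$ thus has weight $\Lob(\pi/6)+\Lob(\pi/3)=\frac56\vtet$, and $2V/a(L)=10\vtet$.
\end{proof}

\end{document}
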